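\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lsm}{\lesssim}
\newcommand{\mR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}
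\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rea}{Re}

\title[Validity of Braginsky's Dynamo Approximation]{Validity of Braginsky's Approximation of Nearly Axisymmetric Dynamos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kinematic dynamo; $\alpha\omega$ equations; averaging; singular limits; critical layers; insulating boundary condition.}
\subjclass[2020]{76W05 (Primary) 35B25, 35P05, 86A25 (Secondary)}

\begin{document}

\begin{abstract}
In 1964 Braginsky derived, by formal asymptotics, a closed axisymmetric system for the magnetic field generated by a nearly axisymmetric flow at large magnetic Reynolds number $R$. We prove that his approximation is valid. The conductor is a ball surrounded by an insulator. The flow is a differential rotation, with nonvanishing and generic angular velocity, plus arbitrary smooth waves of size $R^{-1/2}$. In every right half-plane, the spectrum of the three-dimensional induction operator converges to that of Braginsky's system, with multiplicities. Simple eigenvalues are accurate to $O(R^{-1/2})$, and so are solutions with prepared data, pointwise in time on the diffusive time scale. As an application, every such rotation becomes a dynamo for all large $R$ once suitable steady waves of size $R^{-1/2}$ are added.
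\end{abstract}

\maketitle

\section{\bf Introduction and Statement of Main Theorem}

The magnetic fields of planets are maintained by the motion of a conducting fluid. Several of them are close to axisymmetric, yet by Cowling's theorem \cite{Cowling} no motion can maintain an exactly axisymmetric field. Braginsky \cite{Brag} proposed a way out. If the flow is dominated by a differential rotation and the magnetic Reynolds number $R$ is large, then a departure from symmetry of size $R^{-1/2}$ should be enough. His expansion leads to two axisymmetric equations of $\alpha\omega$ type, in which $\alpha$ is computed explicitly from the flow. They are a standard part of dynamo theory \cite[Ch.~8]{Moffatt}.

To our knowledge the derivation has remained formal. In particular, it has not been shown that stability or instability of the two reduced equations decides that of the induction equation. In this article we prove that it does, and we estimate the error.

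The mechanism is averaging in time. A particle carried by the rotation meets the waves at a frequency of order $R$. Their time integral along its path, which is the displacement of the particle, is therefore small even though their contribution to the equation is large. Absorbing this integral into a change of variables removes the waves from the transport term and leaves a small perturbation of the diffusion.

That perturbation is not easy to discard. The shear amplifies the mean poloidal field by a factor $R$, which exactly offsets two interactions with the waves. The non-axisymmetric field has critical layers, where it resonates with the rotation and is amplified as well. Finally, the insulating boundary condition is nonlocal and is not preserved by the change of variables. Most of the article deals with these three points.

\subsection{Main results}
Let $D\subset\mR^3$ be the unit ball, $r=|x|$, and let $(s,\phi,z)$ be cylindrical coordinates. Put $Z=se_\phi$ and $[X,Y]=X\cdot\nabla Y-Y\cdot\nabla X$. On vector fields, $\pa_\phi=[Z,\cdot]$ differentiates the cylindrical components. We write $\av f$ for the average over $\phi$ and $f'=f-\av f$. An axisymmetric field is the sum of a toroidal part $f_\tor$, parallel to $e_\phi$, and a poloidal part $f_\pol$, orthogonal to it. A real vector field is \emph{admissible} if it is smooth on $\overline D$, divergence free and tangent to $\pa D$.

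In units of the diffusion time, the induction equation reads
\begin{equation}\label{ind}
\begin{aligned}
\pa_tB&=R\curl(u\times B)-\curl\curl B&&\text{in }D,\\
\curl B&=0\quad\text{outside }D,\qquad \dv B=0&&\text{in }\mR^3,
\end{aligned}
\end{equation}
with $B$ square integrable and continuous across $\pa D$. The flow is
\begin{equation}\label{flow}
u=U+\ep w+\ep^2u_2,\qquad U=\om Z,\qquad \ep=R^{-1/2},
\end{equation}
where $w,u_2$ are admissible and $\av w=0$. The angular velocity $\om$ is real, smooth and axisymmetric, and
\begin{equation}\label{hyp}
\om\ne0\quad\text{and}\quad|\nabla\om|+|\nabla^2\om|>0\qquad\text{on }\overline D.
\end{equation}
The second condition holds, for instance, whenever the critical points of $\om$ are nondegenerate.

For an admissible $f$ with zero mean, define
\begin{equation}\label{defI}
\cI f=\om^{-1}\pa_\phi^{-1}f+\om^{-2}\bigl(\pa_\phi^{-2}f\cdot\nabla\om\bigr)Z,
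\end{equation}
where $\pa_\phi^{-1}$ is the primitive with zero mean. This is the time integral of $f$ along the rotation (Lemma \ref{lem:straight}). Set
\begin{equation}\label{defPhi}
\xi=\cI w,\qquad v_0=\av{u_2+\tfrac12[\xi,w]},\qquad
\xi_2=\cI\bigl(u_2+\tfrac12[\xi,w]\bigr)',\qquad
\Phi=e^{\ep\xi}\circ e^{\ep^2\xi_2}.
\end{equation}
Here $e^{tX}$ is the flow of $X$, so $\Phi$ is a volume preserving diffeomorphism of $\overline D$. We write $\Phi^*B=(D\Phi)^{-1}B\circ\Phi$ and $\Phi_*=(\Phi^*)^{-1}$. The effective meridional velocity and the regeneration coefficient are
\begin{equation}\label{alpha}
v=(v_0)_\pol,\qquad
\alpha=\frac2s\av{\nabla\xi_z\cdot\nabla\pa_\phi\xi_s}-\frac2{s^3}\av{\pa_\phi\xi_z\,\pa_\phi\xi_\phi}.
\end{equation}
The function $\alpha$ is bounded (Lemma \ref{lem:alpha}). \emph{Braginsky's equations} for axisymmetric $A$ and $T$ are
\begin{equation}\label{brag}
\begin{aligned}
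\pa_tA+s^{-1}v\cdot\nabla(sA)&=(\Delta-s^{-2})A+\alpha T,\\
\pa_tT+s\,v\cdot\nabla(T/s)&=(\Delta-s^{-2})T+s\curl(Ae_\phi)\cdot\nabla\om
\end{aligned}
\end{equation}
in $D$. On $\pa D$, $T$ vanishes and $\curl(Ae_\phi)$ matches an exterior potential field. In terms of $X=Te_\phi+\curl(Ae_\phi)$, they read
\begin{equation}\label{bragvec}
\pa_tX=\curl\bigl((U+v)\times X+\alpha X_\tor-\curl X\bigr)\quad\text{in }D,
\end{equation}
with the same exterior conditions as in \eqref{ind}.

Let $\cL_R$ and $\cB$ be the generators of \eqref{ind} and \eqref{bragvec}, defined precisely in Section \ref{sec:straight}. Both have compact resolvent. Their growth rates are $\gamma_R=\sup\Rea\spec\cL_R$ and $\gamma_\cB=\sup\Rea\spec\cB\in[-\infty,\infty)$. The flow is a \emph{dynamo} if $\gamma_R>0$. We write $\|\cdot\|$ for the $L^2(D)$ norm and $\|\cdot\|_k$ for the $H^k(D)$ norm.

\begin{theorem}\label{thm:main}{\bf(Main Theorem)}
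Let $u$ be given by \eqref{flow} and assume \eqref{hyp}.

{\rm(i)} Let $\kappa,\eta>0$. For large $R$, every eigenvalue of $\cL_R$ with $\Rea\la\ge-\kappa$ lies within distance $\eta$ of $\spec\cB$. Conversely, let $\la_0$ be an eigenvalue of $\cB$ of algebraic multiplicity $n$. Then each sufficiently small disc centered at $\la_0$ contains, for large $R$, exactly $n$ eigenvalues of $\cL_R$, counted with multiplicity. If $n=1$, this eigenvalue is $\la_0+O(R^{-1/2})$. In particular,
\[\lim_{R\to\infty}\gamma_R=\gamma_\cB.\]

{\rm(ii)} Let $\gamma>\gamma_\cB$, and let $(A,T)$ solve \eqref{brag} with data $X_0=T_0e_\phi+\curl(A_0e_\phi)\in\Dom\cB$. Let $B$ solve \eqref{ind} with
\[B(0)=\Phi_*\bigl(T_0e_\phi+R^{-1}\curl(A_0e_\phi)\bigr)\quad\text{in }D,\]
and define $A_R,T_R$ by $\av{\Phi^*B}=T_Re_\phi+R^{-1}\curl(A_Re_\phi)$. Then, for large $R$ and all $t\ge0$,
\begin{equation}\label{mainest}
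\|A_R-A\|+\|T_R-T\|+\|B-Te_\phi\|_{L^2(\mR^3)}\le C\,R^{-1/2}e^{\gamma t}\bigl(\|X_0\|+\|\cB X_0\|\bigr).
\end{equation}
Here $T$ is extended by zero outside $D$. The constant $C$ and the threshold for $R$ depend only on $\om,w,u_2,\gamma$.
\end{theorem}

The proof is completed in Section \ref{sec:proof}.

\begin{remark}
Part (i) concerns the whole spectrum in a half-plane, with no restriction on $\operatorname{Im}\la$ or on the symmetry of the eigenfunctions. Thus the reduction misses no unstable mode, not even one living in a critical layer. If $\gamma_\cB<0$, then for large $R$ every solution of \eqref{ind} decays.
\end{remark}

\begin{remark}
The rate in \eqref{mainest} is optimal whenever $[\xi,T_0e_\phi]\ne0$. Indeed, $B(0)-T_0e_\phi=-\ep[\xi,T_0e_\phi]+o(\ep)$ in $L^2(D)$.
\end{remark}

\begin{remark}
The condition $\om\ne0$ says that the fluid nowhere corotates with the waves. If the wave pattern drifts with angular velocity $c$, in the units of $\om$, one passes to its frame and applies the theorem to $\om-c$. In this way the theorem covers flows that vanish on $\pa D$.
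\end{remark}

We also show that both alternatives in part (i) occur for every rotation.

\begin{corollary}\label{cor}
Let $\om$ satisfy \eqref{hyp}.

{\rm(a)} There are $w,u_2$, compactly supported in $D$, such that \eqref{flow} is a dynamo for all large $R$, and $\lim\gamma_R>0$.

{\rm(b)} Given any $w,u_2$, replace them by $\eta w,\eta^2u_2$. If $|\eta|$ is small enough, then $\lim\gamma_R<0$.
\end{corollary}

\subsection{Literature}
The system \eqref{brag} is due to Braginsky \cite{Brag}. Soward \cite{Soward} explained its structure by pulling the equation back by a map that makes the streamlines circular. This formulation was developed further by Soward and Roberts \cite{SR}, and in geometric language by Gilbert and Vanneste \cite{GV}. The change of variables in Section \ref{sec:straight}, and the identification of $\alpha$ with an average of helicity, are Soward's ideas. These works proceed by formal approximation and give no bound on the error. The limit was explored numerically by Kumar and Roberts \cite{KR}. What is new here is the uniform estimates of Sections \ref{sec:waves} and \ref{sec:uniform} and their consequences.

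Rigorous dynamo theorems are available in other regimes. The first examples in a ball are those of Backus \cite{Backus}, with an intermittent flow, and Herzenberg \cite{Herz}, with two small rotors. The $\alpha$-effect has been justified under a separation of \emph{spatial} scales, see Roberts \cite{Roberts} and G\'erard-Varet \cite{DGV}. There is no such separation in \eqref{flow}. At large $R$, helical dynamos with localized modes were treated by G\'erard-Varet and Rousset \cite{GVR} and by Navarro-Fern\'andez and Villringer \cite{NFV}. A smooth steady fast dynamo on the torus was recently constructed by Coti Zelati, Sorella and Villringer \cite{CZSV}. These results produce growing fields for particular classes of flows, and they do not address Braginsky's limit.

We borrow three further ideas. The closed equation for $x\cdot B$ under a rotation is the basis of the toroidal antidynamo theorem \cite{BG,Backus}. Lemma \ref{lem:local} is a weighted form of the resolvent estimates for shear flows of Coti Zelati and Gallay \cite{CZG}; local dissipation lengths like our $\delta$ appear in Albritton and Beekie \cite{AB}. Concentrating $\alpha$ on rings, as we do for Corollary \ref{cor}, goes back to models such as that of Levy \cite{Levy}.

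\subsection{Mean field and waves}
After the change of variables, the mean field and the non-axisymmetric field are coupled only by terms of size $\ep$. Two feedback loops must be shown to be weak.

In the first, the non-axisymmetric field acts on itself. Its amplification in the critical layers must be $o(R^{1/2})$, and we prove the bound $R^{11/24}$.

In the second, the mean toroidal field excites a non-axisymmetric field, which generates a mean poloidal field, which is sheared back into a toroidal one. The naive gain is $\ep\cdot\ep\cdot R=1$. We recover a small factor because a smooth forcing at low frequency is averaged out by the rotation, while at high frequency the mean field responds weakly.

The article is organized as follows. Section \ref{sec:straight} straightens the flow. Section \ref{sec:waves} estimates the non-axisymmetric field. Section \ref{sec:uniform} estimates the mean field and closes both loops. Section \ref{sec:proof} proves the Main Theorem and Corollary \ref{cor}. The formula for $\alpha$ is checked in the Appendix.

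Throughout, $R$ is large. The notation $a\lsm b$ means $a\le Cb$, with $C$ depending only on $\om,w,u_2,\kappa,\eta$. For functions on $\pa D$ and $\rho>0$ we use the norms
\[|h|_\rho=\|h\|_{H^{1/2}(\pa D)}+\rho^{1/4}\|h\|_{L^2(\pa D)}.\]
The spectral parameter always satisfies $\Rea\la\ge-\kappa$, and we put
\begin{equation}\label{defN}
\La=1+|\la|,\qquad N(b)=\|b\|_1+|b_n|_\La,
\end{equation}
where $b_n$ is the normal component of $b$ on $\pa D$. The tangential component is $b_{\tan}$.

\section{\bf Straightening the Flow by Time Integrals}\label{sec:straight}

\subsection{The insulating boundary condition}
Let
\[H=\{B\in L^2(\mR^3):\ \dv B=0,\ \curl B=0\text{ outside }\overline D\},\qquad V=H\cap H^1(\mR^3).\]
Outside $D$, an element of $H$ is the gradient of the decaying harmonic function with Neumann data $B_n$. Restriction to $D$ therefore identifies $H$ with the divergence free fields in $L^2(D)$, with equivalent norms. It identifies $V$ with the divergence free fields $b\in H^1(D)$ such that
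\begin{equation}\label{defR}
b_{\tan}=\cR b_n,\qquad \cR f=-\sum_{l\ge1}\frac{\nabla_Sf_l}{l+1}.
\end{equation}
Here $f_l$ is the component of $f$ in the spherical harmonics of degree $l$, and $\nabla_S$ is the surface gradient. The operator $\cR$ is bounded on $L^2$ and $H^{1/2}$, and it commutes with rotations. On $V$, the norms $\|\curl B\|$ and $\|B\|_1$ are equivalent.

For $Y\in H$ and $E\in L^2(D)$ we have
\begin{equation}\label{weak}
Y=\curl E\ \text{ in }D\quad\Longleftrightarrow\quad
\int_{\mR^3}Y\cdot\bar C=\int_DE\cdot\curl\bar C\quad\text{for all }C\in V.
\end{equation}
For $\Leftarrow$, let $C$ be the Leray projection in $\mR^3$ of a test field supported in $D$. For $\Rightarrow$, write $Y=\curl\mathcal A$ with $\mathcal A\in\dot H^1(\mR^3)$. Then $\mathcal A-E$ is a gradient in $D$, and gradients are orthogonal in $L^2(D)$ to $\curl C$. Taking $E=0$ shows that $V$ is dense in $H$.

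We define $-\cL_R$ by the form $\int_D(\curl B-Ru\times B)\cdot\curl\bar C$ on $V$. We define $\cB$ from \eqref{bragvec} in the same way, on the axisymmetric subspace $H_{\rm ax}$. The forms are closed and sectorial, and $V\subset H$ is compact. So both operators generate analytic semigroups and have compact resolvent. By \eqref{weak}, their resolvent equations can be read as equations in distributions in $D$, supplemented by \eqref{defR}.

A toroidal axisymmetric field in $V$ vanishes on $\pa D$. Regularity for the Dirichlet problem therefore gives
\begin{equation}\label{domB}
\|X\|_1+\|X_\tor\|_2\lsm\|X\|+\|\cB X\|.
\end{equation}
A poloidal $p\in H_{\rm ax}$ can be written as $\curl(Ae_\phi)$ with $A$ axisymmetric and $\|A\|\lsm\|p\|$. The function $A$ is unique, because a toroidal axisymmetric field in $L^2(D)$ with zero curl is a gradient and hence vanishes.

\subsection{Time integrals of the waves}
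\begin{lemma}\label{lem:straight}
If $f$ is admissible and $\av f=0$, then $\cI f$ is admissible, and it is the only field with zero mean such that $[U,\cI f]=f$. Moreover,
\begin{equation}\label{normal}
\Phi^*u=U+\ep^2v_0+\ep^3u_3,
\end{equation}
where $u_3$ is admissible and bounded in every $C^k$, uniformly in $\ep$.
\end{lemma}

The identity $[U,\cI f]=f$ means that $\int_0^t(e^{\sigma U})^*f\,d\sigma=(e^{tU})^*\cI f-\cI f$.

\begin{proof}
For any field $X$,
\begin{equation}\label{adU}
[U,X]=\om\pa_\phi X-(X\cdot\nabla\om)Z.
\end{equation}
If $[U,X]=f$, the scalar product with $\nabla\om$ gives $\om\pa_\phi(X\cdot\nabla\om)=f\cdot\nabla\om$. Solving this for $X\cdot\nabla\om$, and then \eqref{adU} for $X$, gives \eqref{defI}. Conversely, \eqref{defI} is a solution. The divergences of its two terms are $\mp\om^{-2}\nabla\om\cdot\pa_\phi^{-1}f$, which cancel, and both terms are tangent to $\pa D$.

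Since $[\xi,U]=-w$, Taylor's formula gives
\[(e^{\ep\xi})^*u=u+\ep[\xi,u]+\tfrac12\ep^2[\xi,[\xi,u]]+O(\ep^3)
=U+\ep^2\bigl(u_2+\tfrac12[\xi,w]\bigr)+O(\ep^3).\]
The pullback by $e^{\ep^2\xi_2}$ removes the non-axisymmetric part of the $\ep^2$ term.
\end{proof}

\subsection{The equation in the new variables}
Put $b=\Phi^*B$ and $g=(D\Phi)^TD\Phi=I+O(\ep)$. As $\Phi$ preserves volume, $\Phi^*\curl B=\curl(gb)$. For divergence free fields, $\curl(u\times B)=-[u,B]$. Hence, by \eqref{normal}, the equation $(\la-\cL_R)B=\Phi_*F$ implies
\begin{equation}\label{pulled}
\la b+[RU+v_0,b]-\Delta b=F+\curl\cE b,\qquad\dv b=0\qquad\text{in }D,
\end{equation}
where
\[\cE b=\curl b-g\curl(gb)+\ep u_3\times b.\]
The operator $\cE$ is of first order, and its coefficients are $O(\ep)$ in every $C^k$. Thus
\begin{equation}\label{Ebound}
\|\cE b\|\lsm\ep\|b\|_1,\qquad\|\curl\cE b\|\lsm\ep\|b\|_2.
\end{equation}

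\begin{lemma}\label{lem:bc}
There is an operator $\cR_\ep$ such that $b_{\tan}=\cR_\ep b_n$ whenever $B\in V$. It satisfies $|(\cR_\ep-\cR)f|_\rho\lsm\ep|f|_\rho$ for $f$ with zero integral, uniformly in $\rho>0$.
\end{lemma}

\begin{proof}
Extend $\xi$ and $\xi_2$ to smooth, compactly supported fields on $\mR^3$. This extends $\Phi$. If $B=\nabla\psi$ outside $D$, then $\tilde\psi=\psi\circ\Phi$ solves $\dv(M\nabla\tilde\psi)=0$ there, with $M=(\det D\Phi)g^{-1}$. The boundary conditions are
\[n\cdot M\nabla\tilde\psi=b_n,\qquad (gb)_{\tan}=\nabla_S\tilde\psi.\]
The matrix $M-I$ has compact support and is $O(\ep)$ in $C^1$. So the Neumann-to-Dirichlet map of this problem differs by $O(\ep)$ from that of the Laplacian. This holds from $H^{-1/2}$ to $H^{1/2}$ by the energy estimate, from $H^{1/2}$ to $H^{3/2}$ by elliptic regularity, and from $L^2$ to $H^1$ by interpolation. It remains to solve $(gb)_{\tan}=\nabla_S\tilde\psi$ for $b_{\tan}$, using $g=I+O(\ep)$.
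\end{proof}

The next lemma produces the $\alpha$-effect. The term that it computes is smaller than \eqref{Ebound} suggests, by one power of $\ep$ and by one derivative.

\begin{lemma}\label{lem:alpha}
If $\tau\in H^1(D)$ is axisymmetric and toroidal, then $\av{\cE\tau}_\tor=\ep^2\alpha_\ep\tau$. Here $\alpha_\ep$ is an axisymmetric function with $\|\alpha_\ep-\alpha\|_{L^\infty}\lsm\ep$, and $\alpha\in L^\infty$.
\end{lemma}

\begin{proof}
Write $\tau=fZ$ and $\theta=gZ$. Both $\curl\tau$ and $u_3\times\tau$ are orthogonal to $Z$, so
\[Z\cdot\cE\tau=-\theta\cdot\curl(f\theta)=-f\,\theta\cdot\curl\theta.\]
The identity therefore holds with $\alpha_\ep=-\ep^{-2}s^{-2}\av{\theta\cdot\curl\theta}$.

The function $\av{\theta\cdot\curl\theta}$ is smooth in $(\ep,x)$ and axisymmetric, and it vanishes on the axis. Its quotient by $s^2$ is thus bounded, together with all derivatives in $\ep$. It vanishes at $\ep=0$, since $Z\cdot\curl Z=0$. So does its first derivative in $\ep$, because the first order term of $\theta\cdot\curl\theta$ depends linearly and equivariantly on $\xi$, and $\av\xi=0$. Hence $\alpha_\ep$ converges uniformly, at rate $\ep$, to a bounded function. The Appendix shows that the limit is \eqref{alpha}.
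\end{proof}

\section{\bf Estimates on the Non-axisymmetric Field}\label{sec:waves}

Let $c_0=\frac12\min|\om|$ and $C_0=2\max|\om|$. We distinguish low and high frequencies by setting
\begin{equation}\label{Knu}
(K,\nu)=\begin{cases}(1,\ R^{1/2})&\text{if }|\la|\le c_0R,\\ (R^{11/24},\ \La^{1/4})&\text{if }|\la|>c_0R.\end{cases}
\end{equation}
In both cases $K\ep\le R^{-1/24}$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:waves}
Let $b\in H^1(D)$ be divergence free, and suppose that
\begin{equation}\label{waveeq}
\la b+[RU+v_0,b]-\Delta b=F+\curl G\ \text{ in }D,\qquad b_{\tan}-\cR b_n=h\ \text{ on }\pa D,
\end{equation}
where $F,G\in L^2(D)$ and $b,F,G,h$ have zero azimuthal mean. Put $d=\|G\|+\nu^{-1}\|F\|$. Then
\begin{align}
|b_n|_{\La/R}&\lsm d+|h|_{\La/R},\label{wave1}\\
N(b)+R^{-1/6}(\La+R)^{3/8}\|b\|&\lsm K\bigl(d+R^{1/4}|h|_{\La/R}\bigr).\label{wave2}
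\end{align}
\end{proposition}

\subsection{A scalar equation}
Fix an integer $m\ne0$ and let
\[W=\la+imR\om,\qquad\rho=\La+|m|R.\]
We call $m$ \emph{resonant} if $c_0|m|R<|\la|<C_0|m|R$. In that case $\rho\approx|m|R$, and otherwise $|W|\approx\rho$ on $D$. At low frequencies no $m$ is resonant. Define the local length scale
\[\delta(x)=\begin{cases}\bigl(\rho|\nabla\om(x)|+\rho^{3/4}\bigr)^{-1/3}&\text{if $m$ is resonant},\\ \rho^{-1/2}&\text{otherwise}.\end{cases}\]
Put $\bar\delta=\sup\delta$ and $\|f\|_\delta=\|\nabla f\|+\|\delta^{-1}f\|$. Then $\delta\gtrsim\rho^{-1/2}$, $\bar\delta\le\rho^{-1/4}$ and $\bar\delta\le\nu^{-1}$.

The first lemma requires no boundary condition.

\begin{lemma}\label{lem:local}
If $f\in H^1(D)$ and $Wf=\dv J+k$ in $D$, with $J,k\in L^2(D)$, then
\[\|\delta^{-1}f\|\lsm\|\nabla f\|+\|J\|+\|\delta k\|.\]
\end{lemma}

\begin{proof}
Fix $x\in D$. Let $\delta_0=\delta(x)$, and let $D_x$ be the intersection of $D$ with the ball of radius $\delta_0$ about $x$. On $D_x$, the gradient $\nabla\om$ varies by $O(\rho^{-1/4})$. Hence $\delta\approx\delta_0$ and $|\nabla W|\lsm\delta_0^{-3}$ there.

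We claim that $D_x$ contains a ball of radius comparable to $\delta_0$ on which $|W|\gtrsim\delta_0^{-2}$. The set $D_x$ contains a ball of radius $\delta_0/2$, so the claim is clear if $m$ is not resonant. If $m$ is resonant, Taylor's formula gives
\[\delta_0^2W(x+\delta_0y)=\delta_0^2W(x)+iq(y)+O(\rho\delta_0^5),\qquad
q(y)=mR\bigl(\delta_0^3\nabla\om(x)\cdot y+\tfrac12\delta_0^4\nabla^2\om(x)y\cdot y\bigr),\]
and $\rho\delta_0^5\le\rho^{-1/4}$. If $|\nabla\om(x)|\ge\rho^{-1/4}$, the linear part of $q$ has size $\gtrsim1$. If not, then $\delta_0\approx\rho^{-1/4}$, and the quadratic part has size $\gtrsim1$ by \eqref{hyp}. In either case, the oscillation of $q$ on any ball of radius $1/4$ within the unit ball is $\gtrsim1$. So $|W|\gtrsim\delta_0^{-2}$ at some point at distance at least $\delta_0/4$ from $\pa D_x$. The bound on $\nabla W$ now proves the claim.

Let $\zeta$ be a cutoff supported in this ball, equal to $1$ on the concentric ball of half the radius, with $|\nabla\zeta|\lsm\delta_0^{-1}$. Test the equation with $\zeta^2\bar f/W$. With all norms taken in $L^2(D_x)$, we get
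\[\|\zeta f\|^2\lsm\|J\|\bigl(\delta_0^2\|\nabla f\|+\delta_0\|\zeta f\|\bigr)+\delta_0^2\|k\|\,\|\zeta f\|.\]
The Poincar\'e inequality on the convex set $D_x$ gives $\|f\|\lsm\|\zeta f\|+\delta_0\|\nabla f\|$. Together these prove the stated inequality on $D_x$. Square it and sum over a Besicovitch subcover, which has bounded overlap.
\end{proof}

\begin{lemma}\label{lem:dir}
If $f\in H^1(D)$ and $(W-\Delta)f=\dv J+k$ in $D$, then
\[\|f\|_\delta\lsm\|J\|+\|\delta k\|+|f|_\rho.\]
\end{lemma}

\begin{proof}
Suppose first that $f=0$ on $\pa D$. The real part of the energy identity gives
\[\|\nabla f\|^2\le\kappa\|f\|^2+\|J\|\,\|\nabla f\|+\|\delta k\|\,\|\delta^{-1}f\|.\]
Apply Lemma \ref{lem:local} with $J+\nabla f$ in place of $J$. Since $\|f\|\le\bar\delta\|\delta^{-1}f\|$ and $\bar\delta$ is small, the estimate follows.

In general, let $f_1$ be the harmonic extension of the trace of $f$, cut off at distance $\rho^{-1/2}$ from $\pa D$. Then $\|f_1\|_\delta\lsm\|\nabla f_1\|+\rho^{1/2}\|f_1\|\lsm|f|_\rho$. We have $|W|\lsm\rho$, so the Poincar\'e inequality in the boundary layer gives $\|Wf_1\|_{H^{-1}}\lsm\rho^{1/2}\|f_1\|$. Now apply the first case to $f-f_1$.
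\end{proof}

\subsection{Proof of Proposition \ref{prop:waves}}
The system \eqref{waveeq} commutes with rotations about the axis, and all the norms involved are equivalent to invariant Hilbert norms. We may therefore assume that $\pa_\phi$ acts as multiplication by $im$ on $b,F,G,h$, and sum the squares of the estimates at the end. Put
\[d_1=d+\|h\|_{H^{1/2}(\pa D)},\qquad P=x\cdot b.\]
We estimate $P$, then $b_z$, then all of $b$. The order matters, because the shear does not act on the first two. For a smooth axisymmetric function $\chi$ we have $sb_s=P-zb_z$ and $\pa_s\chi=O(s)$, so
\begin{equation}\label{twocomp}
|b\cdot\nabla\chi|\le C_\chi(|P|+|b_z|),\qquad |(b\cdot\nabla\om)Z|\lsm|\nabla\om|\,(|P|+|b_z|).
\end{equation}

\emph{Step 1: the radial component.} Take the scalar product of \eqref{waveeq} with $x$. Using \eqref{adU} and $\dv b=0$, we obtain
\[(W-\Delta)P=\dv(G\times x)+k,\qquad k=x\cdot F-v_0\cdot\nabla P+b\cdot\nabla(x\cdot v_0).\]
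The field $G\times x$ is tangent to the spheres about the origin. On these spheres, $\dv b=0$ reads $\pa_rP=-P/r-\dv_Sb_{\tan}$, where $\dv_S$ is the divergence on the unit sphere. The right side is continuous in $r$ up to $r=1$, with values in $H^{-1}(\pa D)$. By \eqref{defR}, its limit is $-\mathcal NP-\dv_Sh$, where $\mathcal N$ multiplies harmonics of degree $l$ by $l+1$. Integrating by parts over smaller balls and passing to the limit gives
\[\int_D\bigl(WP\bar\psi+\nabla P\cdot\nabla\bar\psi\bigr)+\int_{\pa D}(\mathcal NP+\dv_Sh)\bar\psi
=\int_D\bigl(k\bar\psi-(G\times x)\cdot\nabla\bar\psi\bigr)\]
for smooth $\psi$, and by density for all $\psi\in H^1(D)$. Choose $\psi=P$, use $\mathcal N\ge0$, and argue as in the first part of Lemma \ref{lem:dir}. By \eqref{twocomp}, $\|\delta k\|\lsm d+\bar\delta(\|P\|_1+\|b_z\|)$. We find
\begin{equation}\label{P1}
\|P\|_\delta\lsm d_1+\bar\delta^2\|b_z\|_\delta.
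\end{equation}

\emph{Step 2: the trace.} We have
\[\|P\|_{L^2(\pa D)}^2\lsm\|P\|\,\|P\|_1\lsm\bar\delta\|P\|_\delta^2,\qquad
\|P\|_{L^2(\pa D)}\lsm|m|^{-1/2}\|P\|_{H^{1/2}(\pa D)}.\]
Since $b_n=P$ and $b_{\tan}=\cR P+h$ on $\pa D$, it follows that
\begin{equation}\label{trace}
|P|_\rho\lsm\beta\|P\|_\delta,\qquad|b|_\rho\lsm\beta\|P\|_\delta+|h|_\rho.
\end{equation}
Here $\beta=\min(\rho^{1/8},R^{1/4})$ if $m$ is resonant, and $\beta=1$ otherwise.

\emph{Step 3: the axial component.} It satisfies
\[(W-\Delta)b_z=(F+\curl G)_z-v_0\cdot\nabla b_z+b\cdot\nabla(v_0)_z.\]
Lemma \ref{lem:dir}, \eqref{twocomp} and \eqref{trace} give $\|b_z\|_\delta\lsm d_1+\beta\|P\|_\delta+|h|_\rho$. Insert this in \eqref{P1}. Since $\bar\delta^2\beta\le\rho^{-3/8}$ is small and $\bar\delta^2|h|_\rho\lsm d_1$, we get
\begin{equation}\label{P2}
\|P\|_\delta\lsm d_1,\qquad\|b_z\|_\delta+|b|_\rho\lsm\beta d_1+|h|_\rho.
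\end{equation}
As $\La\le\rho$ and $\beta\le R^{1/4}$, the estimates \eqref{trace} and \eqref{P2} prove \eqref{wave1}.

\emph{Step 4: the whole field.} By \eqref{adU},
\[(W-\Delta)b=R(b\cdot\nabla\om)Z-[v_0,b]+F+\curl G.\]
Apply Lemma \ref{lem:dir} to the Cartesian components. The term $[v_0,b]$ contributes $\bar\delta\|b\|_1$, which is absorbed. By \eqref{twocomp}, the shear term contributes at most a constant times
\[\sigma\bigl(\|P\|_\delta+\|b_z\|_\delta\bigr),\qquad\sigma=\sup_DR|\nabla\om|\delta^2.\]
Hence $\|b\|_\delta\lsm(1+\sigma)(\beta d_1+|h|_\rho)$. If $m$ is not resonant, then $\sigma\lsm1$. If it is, then $\sigma\lsm R\rho^{-2/3}$, and
\[(1+\sigma)\beta\lsm R^{1/4}+R\rho^{-2/3+1/8}\lsm R^{11/24}.\]
So $(1+\sigma)\beta\lsm K$ in all cases. Also $|m|^{1/2}\|h\|_{L^2}\lsm\|h\|_{H^{1/2}}$, which implies $|h|_\rho\lsm R^{1/4}|h|_{\La/R}$. Together with \eqref{trace}, this bounds $\|b\|_\delta+|b_n|_\La$ by the right side of \eqref{wave2}.

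It remains to compare $\|b\|$ with $\|b\|_\delta$. If $m$ is not resonant, then $\|b\|\le\rho^{-1/2}\|b\|_\delta$. If it is, we have both $\|b\|\le\rho^{-1/4}\|b\|_\delta$ and $\|b\|\lsm|m|^{-1}\|b\|_1\lsm R\rho^{-1}\|b\|_\delta$. We take their geometric mean with weights $5/6$ and $1/6$. In either case $\|b\|\lsm R^{1/6}\rho^{-3/8}\|b\|_\delta$. Since $\rho\ge\La+R$, this completes the proof of \eqref{wave2}.\qed

\section{\bf Resolvent Estimates Uniform in $R$}\label{sec:uniform}

In this section $\la$ belongs to
\[\Sigma=\{\la:\ \Rea\la\ge-\kappa,\ \operatorname{dist}(\la,\spec\cB)\ge\eta\}.\]
Since $\cB$ is sectorial, $\|(\la-\cB)^{-1}\|\lsm\La^{-1}$ on $\Sigma$.

\subsection{The mean field}
\begin{lemma}\label{lem:mean}
Let $Y\in H^1(D)$ be axisymmetric and divergence free, with
\begin{equation}\label{meaneq}
\la Y=\curl\bigl((U+v)\times Y+\alpha Y_\tor-\curl Y+G\bigr)\ \text{ in }D,\qquad Y_{\tan}-\cR Y_n=h,
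\end{equation}
where $G$ and $h$ are axisymmetric. Then $N(Y)+\La^{1/2}\|Y\|\lsm\|G\|+|h|_\La$.
\end{lemma}

\begin{proof}
By the trace inequality, $|Y_n|_\La\lsm\|Y\|_1+\La^{1/2}\|Y\|$, so it is enough to bound this last quantity.

Suppose first that $h=0$. Then $Y\in V$, and the weak form \eqref{weak} holds. For large $|\la|$, take $C=Y$ and use the real and imaginary parts. The remaining $\la$ form a compact subset of the resolvent set of $\cB$. There the form defines an isomorphism from $V\cap H_{\rm ax}$ to its dual, by the Fredholm alternative, and this isomorphism depends continuously on $\la$.

For general $h$, expand the Cartesian components of $h\times n$ in spherical harmonics, $h\times n=\sum_lk_l$, and put
\[\psi=\chi(r)\,(r-1)\sum_le^{-(1-r)\sqrt{\La+l^2}}\,k_l.\]
Here $\chi$ is smooth, with $\chi=1$ near $r=1$ and $\chi=0$ near $r=0$. The field $\psi$ is axisymmetric, and termwise integration gives $\|\psi\|_2+\La\|\psi\|\lsm|h|_\La$. On $\pa D$ we have $\curl\psi=n\times\pa_r\psi=h$. Thus $Y-\curl\psi$ solves \eqref{meaneq} with $h=0$, and with $G$ changed by $O(\|\psi\|_2+\La\|\psi\|)$ in $L^2$.
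\end{proof}

\subsection{Closing the loops}
Braginsky's scaling of the mean field is expressed by the operator
\[\cS b=\av b_\tor+\ep^{-2}\av b_\pol.\]

\begin{proposition}\label{prop:main}
Let $\la\in\Sigma$, $F\in H$ and $(\la-\cL_R)B=\Phi_*F$. Put
\[b=\Phi^*B,\qquad X^0=(\la-\cB)^{-1}\cS F,\qquad Y=\cS b-X^0,\qquad Y_\pol=\curl a,\]
with $a$ axisymmetric and toroidal, and let
\[\Theta=K\Bigl(\ep N(X^0)+\nu^{-1}\|X^0_\tor\|_2+\ep^{-1}\nu^{-1}\|F'\|\Bigr).\]
Then, for $R$ larger than a constant independent of $\la$,
\begin{align}
N(Y)+\La^{1/2}\|Y\|&\lsm\Theta,\label{res1}\\
N(b')+R^{-1/6}(\La+R)^{3/8}\|b'\|&\lsm\ep\Theta,\label{res2}\\
\|Y_\tor\|+\|a\|&\lsm\La^{-1}\Theta+\ep\La^{-1/2}\bigl(\Theta+N(X^0)\bigr).\label{res3}
\end{align}
\end{proposition}

\begin{proof}
Write $X=\cS b=\tau+p$, with $\tau$ toroidal and $p$ poloidal. Thus $b=\tau+\ep^2p+b'$. By Lemma \ref{lem:bc}, $b_{\tan}-\cR b_n=h$, where
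\begin{equation}\label{defh}
h=(\cR_\ep-\cR)(b'_n+\ep^2p_n).
\end{equation}
Note that $\tau$ does not appear here, because $\tau_n=0$.

\emph{Step 1: the mean field.} Apply $\cS$ to \eqref{pulled} and subtract the equation for $X^0$. We use Lemma \ref{lem:alpha} and the identity $[RU,\av b]=[U,p]$. The result is that $Y$ solves \eqref{meaneq} with data $G_1+G_2$ and $h_1+h_2$, where
\begin{align*}
G_1&=(\alpha_\ep-\alpha)\tau+\av{\cE p}_\tor+\ep^{-2}\av{\cE b'}_\tor,&h_1&=\ep^{-2}\av h_\pol,\\
G_2&=\av{\cE b}_\pol+\ep^2(v_0)_\tor\times p,&h_2&=\av h_\tor.
\end{align*}
The pair $(G_1,h_1)$ drives the poloidal component and $(G_2,h_2)$ drives the toroidal one. By \eqref{Ebound}, \eqref{defh} and Lemmas \ref{lem:bc} and \ref{lem:alpha},
\begin{equation}\label{G12}
\|G_1\|+|h_1|_\La\lsm\ep^{-1}N(b')+\ep N(X),\qquad
\|G_2\|+|h_2|_\La\lsm\ep N(b')+\ep N(X).
\end{equation}
Apply Lemma \ref{lem:mean} and absorb the term $\ep N(Y)$. This gives
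\begin{equation}\label{step1}
N(Y)+\La^{1/2}\|Y\|\lsm\ep^{-1}N(b')+\ep N(X^0).
\end{equation}

\emph{Step 2: the toroidal error is the sum of a smooth part and a small part.} Let $\la_1=\la+\kappa+1$, so that $\Rea\la_1\ge1$ and $|\la_1|\approx\La$. The toroidal component of the equation for $Y$ is
\[(\la_1-\Delta)Y_\tor=(\kappa+1)Y_\tor-[v,Y_\tor]-[U,Y_\pol]+\curl G_2,\qquad Y_\tor|_{\pa D}=h_2.\]
Write $Y_\tor=\tau_1+\tau_2$, where $(\la_1-\Delta)\tau_2=\curl G_2$ and $\tau_2|_{\pa D}=h_2$. Then $\tau_1$ has zero boundary values and a source in $L^2$. The standard resolvent estimates for the Dirichlet Laplacian, with the lifting used in Lemma \ref{lem:dir}, give
\begin{equation}\label{step2}
\begin{aligned}
\|\tau_1\|_2+\La^{1/2}\|\tau_1\|_1+\La\|\tau_1\|&\lsm N(Y),\\
\|\tau_2\|_1+\La^{1/2}\|\tau_2\|&\lsm\ep N(b')+\ep N(X).
\end{aligned}
\end{equation}

\emph{Step 3: the non-axisymmetric field.} By \eqref{pulled}, $b'$ solves \eqref{waveeq} with boundary data $h'$ and right side
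\[F'+\curl\bigl(\cE(b'+\ep^2p+\tau_2+\tau_1+X^0_\tor)\bigr)'.\]
Each term can be counted either in the $F$ or in the $G$ of Proposition \ref{prop:waves}. We count the terms in $b'$, $\ep^2p$ and $\tau_2$ in $G$, and the term in $X^0_\tor$ in $F$.

The choice for $\tau_1$ depends on the frequency. If $|\la|\le c_0R$, we count it in $F$, and it contributes $\nu^{-1}\ep\|\tau_1\|_2\lsm\ep^2N(Y)$ to $d$. If $|\la|>c_0R$, we count it in $G$, and it contributes $\ep\|\tau_1\|_1\lsm\ep\La^{-1/2}N(Y)\lsm\ep^2N(Y)$. Altogether,
\[d\lsm\ep N(b')+\ep^2N(Y)+\ep^2N(X^0)+\nu^{-1}\bigl(\ep\|X^0_\tor\|_2+\|F'\|\bigr).\]

Next, \eqref{defh} gives $|h'|_{\La/R}\lsm\ep|b'_n|_{\La/R}+\ep^3N(X)$. Combining this with \eqref{wave1} and absorbing, we obtain $|h'|_{\La/R}\lsm\ep d+\ep^3N(X)$. Since $\ep R^{1/4}\le1$, estimate \eqref{wave2} now yields
\[N(b')+R^{-1/6}(\La+R)^{3/8}\|b'\|\lsm K\ep N(b')+K\ep^2N(Y)+\ep\Theta.\]

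\emph{Step 4: conclusion.} By \eqref{step1}, $K\ep^2N(Y)\lsm K\ep N(b')+\ep\Theta$. Since $K\ep\le R^{-1/24}$, the terms $K\ep N(b')$ can be absorbed. This proves \eqref{res2}, and then \eqref{step1} gives \eqref{res1}.

The bound on $Y_\tor$ in \eqref{res3} follows from \eqref{step2}. For $a$, we remove the curl from the poloidal component of \eqref{meaneq}, which is allowed by the uniqueness of toroidal potentials:
\[\la a=v\times Y_\pol+\alpha Y_\tor-\curl Y_\pol+G_1.\]
By \eqref{G12}, \eqref{res1} and \eqref{res2}, the right side is $O(\Theta)$ in $L^2$. Also $\|a\|\lsm\|Y\|\lsm\Theta$. Hence $\La\|a\|\lsm\Theta$.
\end{proof}

\section{\bf Proof of the Main Theorem and Concluding Remarks}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) If $F=0$ in Proposition \ref{prop:main}, then $\Theta=0$ and $B=0$. So, for large $R$, the set $\Sigma$ contains no eigenvalue of $\cL_R$ and lies in its resolvent set. This is the first assertion.

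Let $\la_0\in\spec\cB$. Let $\Gamma$ be a circle centered at $\la_0$ such that the closed disc contains no other eigenvalue of $\cB$, and choose $\kappa,\eta$ so that $\Gamma\subset\Sigma$. For large $R$ we have $K=1$ and $\nu^{-1}=\ep$ on $\Gamma$. By \eqref{domB},
\[\Theta\lsm\ep\bigl(\|\cS F\|+\ep^{-1}\|F'\|\bigr).\]
The map $\mathcal TB=(\cS\Phi^*B,\ \ep^{-1}(\Phi^*B)')$ is an isomorphism from $H$ onto the product of $H_{\rm ax}$ and the subspace of fields with zero mean. Estimates \eqref{res1} and \eqref{res2} say that
\[\mathcal T(\la-\cL_R)^{-1}\mathcal T^{-1}=(\la-\cB)^{-1}\oplus0+O(\ep)\]
in operator norm, uniformly on $\Gamma$. Integrating over $\Gamma$, we see that the two Riesz projections differ by $O(\ep)$, so they have the same rank. If this rank is one, we multiply by $\la-\la_0$ before integrating. This shows that the eigenvalue of $\cL_R$ inside $\Gamma$ is $\la_0+O(\ep)$. The two assertions together imply $\gamma_R\to\gamma_\cB$.

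(ii) Normalize $\|X_0\|+\|\cB X_0\|=1$. Choose $\kappa,\eta$ so that $\Sigma$ contains the half-plane $\Rea\la\ge\gamma$. For large $R$, both semigroups then have growth bound less than $\gamma$. The Laplace transforms of the two solutions are the fields $B$ and $X^0$ of Proposition \ref{prop:main}, with $\cS F=X_0$ and $F'=0$.

Since $\cB X^0=(\la-\cB)^{-1}\cB X_0$, estimate \eqref{domB} gives
\[\|X^0\|_1+\|X^0_\tor\|_2\lsm\La^{-1},\qquad N(X^0)\lsm\La^{-3/4}.\]
By \eqref{Knu}, $\nu^{-1}\La^{-1/4}\lsm\ep$ and $K\lsm\La^{11/24}$ at all frequencies. Therefore
\[\Theta\lsm K\ep\La^{-3/4}\lsm\min\bigl(R^{-1/24}\La^{-3/4},\ \ep\La^{-7/24}\bigr).\]
On the line $\Rea\la=\gamma$, Proposition \ref{prop:main} now gives
\[\|Y_\tor\|+\|a\|\lsm\ep\La^{-5/4},\qquad\|Y\|\lsm\La^{-5/4},\qquad
\|b'\|\lsm\ep R^{1/8}(\La+R)^{-3/8}\La^{-3/4}.\]
The integrals of these three bounds over the line are $O(\ep)$, $O(1)$ and $O(\ep)$. For the last one we used $\int(\La+R)^{-3/8}\La^{-3/4}|d\la|\lsm R^{-1/8}$. By the Laplace inversion formula, for all $t\ge0$,
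\[\|T_R-T\|+\|A_R-A\|+\|(\Phi^*B)'\|\lsm\ep e^{\gamma t},\qquad\|\curl(A_Re_\phi)\|\lsm e^{\gamma t}.\]
Hence $\|\Phi^*B-Te_\phi\|\lsm\ep e^{\gamma t}$. By \eqref{domB}, we also have $\|\Phi_*(Te_\phi)-Te_\phi\|\lsm\ep\|Te_\phi\|_1\lsm\ep e^{\gamma t}$. This bounds $B-Te_\phi$ in $L^2(D)$. Both fields belong to $H$, so the bound extends to $L^2(\mR^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following observation. Changing $\alpha$ and $v$ by a small amount in $L^\infty$ changes the form of $\cB$ by a small lower order term. So the resolvent, and the eigenvalues in any right half-plane, depend continuously on $(\alpha,v)\in L^\infty$.

(b) The replacement multiplies $\alpha$ and $v$ by $\eta^2$. When $\alpha=0$ and $v=0$, the system \eqref{brag} is triangular with free decay on the diagonal, so $\gamma_\cB<0$. The claim follows from the observation and the Main Theorem.

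(a) We first find a coefficient $\alpha_*$ for which, with $v=0$, the number $1$ is an eigenvalue of $\cB$. Let $\Omega$ be the open meridional half-disc, with the measure $s\,ds\,dz$. Let $\mathcal G_T$ and $\mathcal G_A$ be the inverses of $1-\Delta+s^{-2}$ under the boundary conditions for $T$ and $A$. Their kernels are symmetric and smooth off the diagonal of $\Omega\times\Omega$, with the usual logarithmic singularity. Let
\[SA=s\curl(Ae_\phi)\cdot\nabla\om=s(\om_z\pa_sA-\om_s\pa_zA)+\om_zA,\qquad\mathcal G=\mathcal G_TS\mathcal G_A.\]
We need a nonzero solution of $T=\mathcal G(\alpha_*T)$. The kernel $\Gamma(y,y')$ of $\mathcal G$ is continuous on $\Omega\times\Omega$, because it integrates a logarithm against a singularity of order $1/|\cdot-y'|$.

Choose $y_1\in\Omega$ with $\nabla\om(y_1)\ne0$, which is possible by \eqref{hyp}. Applying $1-\Delta+s^{-2}$ to $\Gamma(\cdot,y_1)$ and to $\Gamma(y_1,\cdot)$ gives $S\mathcal G_A(\cdot,y_1)$ and $S^*\mathcal G_T(\cdot,y_1)$. Near $y_1$, each of these equals a nonzero multiple of
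\[\frac{(y-y_1)\cdot\nabla^\perp\om(y_1)}{|y-y_1|^2},\]
up to an error $O(|\log|y-y_1||)$. So both have no zeros in a small open sector with vertex $y_1$. It follows that each of $\Gamma(\cdot,y_1)$ and $\Gamma(y_1,\cdot)$ is nonzero on an open dense subset of the sector. Hence there is $y_2\ne y_1$ with $\Gamma(y_1,y_2)\Gamma(y_2,y_1)\ne0$.

We can now choose real $d_1,d_2$ such that the matrix $(\Gamma(y_i,y_j)d_j)$ has a simple, real, nonzero eigenvalue. If some $\Gamma(y_i,y_i)\ne0$, take $d_i=1$ and the other weight zero. Otherwise take $d_1=1$ and $d_2=\Gamma(y_1,y_2)\Gamma(y_2,y_1)$.

Let $\chi_j\in C_c^\infty(\Omega)$ be real, with $\int\chi_j^2=1$ and with small disjoint supports around $y_j$. Consider $f\mapsto\mathcal G(\sum_jd_j\chi_j^2f)$ on the continuous functions on a fixed compact neighborhood of $\{y_1,y_2\}$. As the supports shrink, it differs by $o(1)$ in norm from
\[f\mapsto\sum_jd_j\Gamma(\cdot,y_j)\int\chi_j^2f.\]
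The resolvent of this operator of rank at most two is expressed through that of a matrix tending to $(\Gamma(y_i,y_j)d_j)$. So the simple eigenvalue persists, and it stays real because the operators are real. Dividing by it, we obtain
\[\alpha_*=\sum_j\sigma_ja_j^2,\qquad\sigma_j=\pm1,\]
where the $a_j\in C_c^\infty(\Omega)$ are real and have disjoint supports.

It remains to realize $\alpha_*$ approximately by a flow. For a large integer $m$, set
\[\xi_z=(s/m)^{3/2}\sum_ja_j\cos m\phi,\qquad\xi_s=(s/m)^{3/2}\sum_j\sigma_ja_j\sin m\phi,\]
and define $\xi_\phi$, with zero mean, by $\pa_\phi\xi_\phi=-\pa_s(s\xi_s)-s\pa_z\xi_z$. Then $\xi$ is admissible and compactly supported. Let $w=[U,\xi]$ and $u_2=-\frac12\av{[\xi,w]}$. By Lemma \ref{lem:straight}, $\cI w=\xi$, and so $v=0$. Formula \eqref{alpha} gives, uniformly in $D$,
\[\alpha=2s^{-3}\av{\pa_\phi\xi_z\,\pa_\phi^2\xi_s}+O(m^{-2})=\alpha_*+O(m^{-2}).\]
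Fix $m$ so large that $\cB$ has an eigenvalue near $1$, and apply the Main Theorem.
\end{proof}

We close with two questions that this article does not answer. The first concerns other axisymmetric conductors. Our treatment of the boundary relies on the closed problem for $x\cdot b$, which is special to the ball. The second concerns waves that corotate with the fluid somewhere. Then the time integral \eqref{defI} is singular, the streamlines may form islands, and the limit need not be of the form \eqref{brag}.

\section*{\bf Appendix}

We compute $\lim\alpha_\ep$ at a point off the axis. For small $\ep$, the image under $\Phi$ of the circle with coordinates $(s,z)$ is a graph over the azimuth $\phi$. Its radius and height are
\[S=s+\ep a+O(\ep^2),\qquad Y=z+\ep c+O(\ep^2),\qquad\text{where }a=\xi_s,\ c=\xi_z.\]
We use the labels $s,z$ and the azimuth $\phi$ of the image point as coordinates. A dot denotes $\pa_\phi$, subscripts on $a$ and $c$ denote derivatives, and $\hat d$ is the differential in $(s,z)$.

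Since $\Phi$ preserves volume, the volume form is $\mu^{-1}s\,ds\wedge d\phi\wedge dz$ and $\Phi_*Z=\mu\pa_\phi$, where
\[\mu=\frac s{S\,\pa(S,Y)/\pa(s,z)}=1-\ep(a/s+a_s+c_z)+O(\ep^2).\]
The one-form dual to $\Phi_*Z$, which corresponds to $\theta$, is $\mu\theta_0$ with
\[\theta_0=F\,d\phi+\beta,\qquad F=S^2+\dot S^2+\dot Y^2,\qquad\beta=\dot S\,\hat dS+\dot Y\,\hat dY.\]
One computes
\[\theta_0\wedge d\theta_0=d\phi\wedge\bigl(F^2\hat d(\beta/F)-\beta\wedge\dot\beta\bigr)=:Q\,d\phi\wedge ds\wedge dz.\]
Thus $\theta\cdot\curl\theta=-\mu^3Q/s$. The original azimuth has differential $d\phi/\mu$ along the curve. Therefore $\alpha_\ep=\ep^{-2}s^{-3}\av{\mu^2Q}$, where the average is now over the new azimuth.

Put $\beta_1=\dot a\,ds+\dot c\,dz$ and $\beta_2=\dot a\,\hat da+\dot c\,\hat dc$. Up to an $\ep^2$ term with zero mean and an error $O(\ep^3)$,
\[\beta/F=s^{-2}\bigl(\ep\beta_1+\ep^2(\beta_2-2a\beta_1/s)\bigr).\]
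Also $(\mu F)^2=s^4\bigl(1+2\ep(a/s-a_s-c_z)\bigr)+O(\ep^2)$. The $\ep^2$ coefficient of $\av{\mu^2Q}$ is thus the sum of three terms. They come from the second order part of $\beta/F$, the first order part of $(\mu F)^2$, and $-\beta\wedge\dot\beta$, respectively:
\begin{gather*}
\av{2s^2(\dot a_sa_z+\dot c_sc_z)-2s(\dot aa_z+\dot cc_z)-2s(a_s\dot c+a\dot c_s)+6a\dot c},\\
2\av{(a/s-a_s-c_z)(s^2\dot c_s-s^2\dot a_z-2s\dot c)},\qquad 2\av{\dot c\,\ddot a}.
\end{gather*}
After integration by parts in $\phi$, their sum is
\[2\av{s^2(c_s\dot a_s+c_z\dot a_z)+\dot c\,\ddot a}+2s\av{\dot c\,(a/s+a_s+c_z)}
=2s^2\av{\nabla\xi_z\cdot\nabla\pa_\phi\xi_s}-2\av{\pa_\phi\xi_z\,\pa_\phi\xi_\phi},\]
where we used $\dv\xi=0$ in the last term. Dividing by $s^3$ gives \eqref{alpha}.

\end{document}
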